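\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\vol}{\operatorname{covol}}

\begin{document}
\title{Sizes of isogeny classes and the number of abelian varieties over $\Fp$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $B(p,g)$ be the number of unpolarized abelian varieties of dimension $g$ over $\Fp$. For fixed $p\geq5$ we prove that $B(p,g)\leq p^{(3/4+o(1))g^2}$. The previous exponent was $45/4$, and the known lower bound has exponent $1/2$. We also show that the largest isogeny class whose simple factors have multiplicity $o(g)$ has $p^{(1/2+o(1))g^2}$ members. As a corollary, $1/2$ is the exact exponent for abelian varieties with no large isotypic component.

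\section{Introduction.}

Over a finite field there are finitely many abelian varieties of each dimension. By Honda--Tate theory, counting their isogeny classes amounts to counting polynomials, and over $\Fp$ there are $p^{(1/4+o(1))g^2}$ classes of dimension $g$ (see \cite{dh}, \cite{lt}). Isomorphism classes are harder to count. They correspond to lattices over orders which can be very far from maximal.

Fix a prime $p$, and let $B(p,g)$ be the number of isomorphism classes of $g$-dimensional abelian varieties over $\Fp$, without polarization. Lipnowski and Tsimerman \cite{lt} proved that $\log B(p,g)=O(g^2)$, using Yun's bounds for orbital integrals \cite{yun}. Lee \cite{lee} improved their constant and found a lower bound:
\[p^{(\frac12+o(1))g^2}\leq B(p,g)\leq p^{(\frac{45}4+o(1))g^2}.\]
These are the best estimates that we know of. Our main result is the following.

\begin{thm}[Theorem \ref{main}]
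For every prime $p\geq5$,
\[B(p,g)\leq p^{\frac34g^2+O(g^{3/2})}.\]
For large $g$ we also have $B(3,g)\leq3^{0.92g^2}$ and $B(2,g)\leq2^{1.06g^2}$.
\end{thm}

For a single isogeny class we obtain the sharp exponent, as long as no simple factor is repeated a positive proportion of $g$ times.

\begin{thm}[Theorem \ref{class}]
Let $1\leq m\leq g$. Among the isogeny classes of dimension $g$ in which every simple factor has multiplicity at most $m$, the largest has
\[p^{\frac12g^2+O(g^{3/2}+gm\log(2g/m))}\]
members. For large $g$, every isogeny class of dimension $g$ has at most $(1.6\sqrt p)^{g^2}$ members.
\end{thm}

There are two corollaries. We call an isogeny class \emph{squarefree} if its characteristic polynomial of Frobenius has no repeated root.

\begin{coro}[Corollary \ref{ss}]
Every squarefree supersingular isogeny class of dimension $g$ has $p^{\frac12g^2+O(g^{3/2})}$ members.
\end{coro}

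\begin{coro}[Corollary \ref{small}]
Let $b(g)$ satisfy $b(g)/g\to0$ and $b(g)/\sqrt g\to\infty$. There are $p^{(\frac12+o(1))g^2}$ abelian varieties of dimension $g$ over $\Fp$ whose isotypic components all have dimension at most $b(g)$.
\end{coro}

In particular one isogeny class already accounts for Lee's lower bound. We do not determine the exponent of $B(p,g)$ itself: for $p\geq5$ the gap between $1/2$ and $3/4$ remains (see Remark \ref{gap}).

The method is as follows. The members of an isogeny class correspond to sheaves on a curve in the regular arithmetic surface $FV=p$. For a simple class, Minkowski's theorem turns each sheaf into an ideal of controlled index, and we count these ideals on the surface. The comparison with ideals on a surface also underlies the upper bound in \cite{yun}. We apply it to the zeta function just to the right of $s=1$, where it loses nothing to leading order. A general abelian variety is an iterated extension of simple ones, and Milne's formula bounds the number of extensions by the logarithmic energy of the Frobenius eigenvalues. We estimate this energy by Fourier series.

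Section 2 treats simple isogeny classes and Section 3 treats arbitrary ones. In Section 4 we construct large isogeny classes and prove the results above. The appendix contains an elementary inequality needed in Section 3.

\emph{Notations.} (1) Abelian varieties and their morphisms are defined over $\Fp$. Implied constants depend only on $p$.

(2) For an isogeny class $\mc$ of dimension $g$, $|\mc|$ is the number of isomorphism classes in it. We write its Frobenius eigenvalues, with multiplicity, as $\sqrt p\,\zeta_1,\dots,\sqrt p\,\zeta_{2g}$. The list of the $\zeta_a$ is denoted by $Z(\mc)$. They lie on the unit circle.

(3) We put $\mo=\Z[F,V]/(FV-p)$ and $T=F+V$, so that $\mo=\Z[T][F]/(F^2-TF+p)$. This ring is regular of dimension $2$. Indeed it is smooth over $\Z$ away from the maximal ideal $(F,V)$, which has two generators.

\section{Simple isogeny classes.}

We recall the following facts from \cite{wat}. Let $A$ be simple of dimension $d$, with Frobenius $\pi$. If $\pi$ is not real, then $\operatorname{End}(A)\otimes\Q=\Q(\pi)$ is a CM field of degree $2d$, and the eigenvalues are distinct. There is exactly one other simple class. It has dimension $2$ and characteristic polynomial $(x^2-p)^2$, and its endomorphism algebra is a quaternion algebra over $\Q(\sqrt p)$. Different simple classes have no eigenvalue in common.

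\begin{thm}[Centeleghe--Stix, Theorem 1 in \cite{cs}]\label{cs}
The category of abelian varieties over $\Fp$ with no real Frobenius eigenvalue is anti-equivalent to the category of $\mo$-modules which are free of finite rank over $\Z$, and on which $F\otimes\Q$ is semisimple with non-real Weil $p$-numbers as eigenvalues. Frobenius corresponds to $F$, and the rank is twice the dimension.
\end{thm}

The next lemma is due to Lustig \cite{lus}, who proved equality. We include the short argument.

\begin{lemma}\label{lustig}
Let $S$ be a regular local ring of dimension $2$ whose residue field has $N$ elements. For $\varepsilon>0$, summing over the ideals of finite index, we have
\[\sum_I|S/I|^{-1-\varepsilon}\leq\prod_{i\geq1}(1-N^{-1-i\varepsilon})^{-1}.\]
\end{lemma}
\begin{proof}
Let $x,y$ generate the maximal ideal. The image of $I:y^{j-1}$ in the discrete valuation ring $S/(y)$ is $(x^{a_j})$ for some $a_j$. Then $a_1\geq a_2\geq\cdots$ is a partition of the colength $n$ of $I$.

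Put $J=I:y$. We have $I=yJ+(x^{a_1}+yu)$ for some $u$, which matters only modulo $J$. Since $x^{a_1}+yu\in J$, the possible $u$ lie in one coset of the kernel of $y$ on $S/J$. This kernel has the same order as the cokernel, namely $N^{a_2}$. By induction there are at most $N^{a_2+a_3+\cdots}=N^{n-a_1}$ ideals with a given partition.

Now $a_1$ is the number of parts of the conjugate partition. Hence the sum is at most $\prod_i(1-N^{i-1}N^{-i(1+\varepsilon)})^{-1}$.
\end{proof}

\begin{prop}\label{simple}
For a simple isogeny class $\mc$ of dimension $d$,
\[\log|\mc|\leq\frac{d^2}2\log p+\frac12\sum_{\zeta_a\neq\zeta_b}\log|\zeta_a-\zeta_b|+O(d^{3/2}).\]
\end{prop}
\begin{proof}
The class with real eigenvalues is finite and is absorbed in the error term. So let $K=\Q(\pi)$ be a CM field of degree $2d$, let $h$ be the minimal polynomial of $\pi+p/\pi$, and let
\[R=\Z[\pi,p/\pi]=\mo/(h(T)).\]
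By Theorem \ref{cs}, $|\mc|$ is the number of fractional $R$-ideals modulo $K^*$.

The ring $R$ has the $\Z$-basis $T^i,T^iF$ $(0\leq i<d)$, and hence also the basis $V^{d-1},\dots,V,1,F,\dots,F^d$. The complex embeddings send the latter to $p^{|i|/2}\zeta_a^i$ for $-d<i\leq d$. By Vandermonde's formula,
\begin{equation}\label{disc}
\Delta:=|\operatorname{disc}R|=p^{d^2}\prod_{a\neq b}|\zeta_a-\zeta_b|.
\end{equation}
In particular $\log\Delta=O(d^2)$.

For a lattice $I\subset K$, put $\vol(I)=|\operatorname{disc}I|^{1/2}$ and let $I^\dagger$ be its dual for the trace form. Then $\vol(I^\dagger)=\vol(I)^{-1}$. Both steps of $\Z\subset\Z[T]/(h)\subset R$ adjoin a root of a monic polynomial. Therefore $R^\dagger=\gamma R$ for some $\gamma\in K^*$.

Let $I$ be a fractional ideal. By Minkowski's theorem there is a nonzero $\beta\in I^\dagger$ with $|N_{K/\Q}(\beta)|\leq\vol(I)^{-1}$. Then $\beta I\subset R^\dagger$, with index
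\[|N_{K/\Q}(\beta)|\,\vol(I)/\vol(R^\dagger)\leq\Delta^{1/2}.\]
So the class of $I$ contains the ideal $\gamma^{-1}\beta I$ of $R$, whose index is at most $\Delta^{1/2}$.

Each local ring of $R$ at a maximal ideal is a quotient of a two-dimensional regular local ring of $\mo$. At most $2d$ maximal ideals of $R$ lie over each rational prime. By the Chinese remainder theorem and Lemma \ref{lustig},
\[\sum_{0\neq I\subset R}|R/I|^{-1-\varepsilon}\leq\prod_{i\geq1}\zeta_\Q(1+i\varepsilon)^{2d}\leq\exp\Big(\frac{2d}\varepsilon\int_1^\infty\log\zeta_\Q(s)\,ds\Big).\]
Here $\zeta_\Q$ is the Riemann zeta function, and the integral converges. It follows that
\[\log|\mc|\leq\frac{1+\varepsilon}2\log\Delta+O(d/\varepsilon).\]
Take $\varepsilon=d^{-1/2}$ and use (\ref{disc}).
\end{proof}

\section{Arbitrary isogeny classes.}

\noindent\textbf{$\dagger$ Extensions.}

We take $\Ext^1$ in the category of commutative group schemes of finite type over $\Fp$.

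\begin{thm}[Milne \cite{mil}]\label{milne}
Let $A,A'$ be abelian varieties of dimensions $d,d'$, with Frobenius eigenvalues $\sqrt p\,\zeta_a$ and $\sqrt p\,\zeta'_b$. Then $\Ext^1(A,A')$ is finite, and
\[|\Ext^1(A,A')|\cdot D(A,A')=p^{dd'}\prod_{\zeta_a\neq\zeta'_b}|\zeta_a-\zeta'_b|.\]
Here $D(A,A')=|\det(\operatorname{Tr}(\beta_j\alpha_i))|$, where $(\alpha_i)$ and $(\beta_j)$ are $\Z$-bases of $\Hom(A,A')$ and $\Hom(A',A)$, and the trace is taken on a Tate module of $A$. An empty determinant is $1$.
\end{thm}

\begin{defn}
Put $\rho=2$ if $p\in\{2,5\}$, and $\rho=\sqrt3$ otherwise. For $\zeta,\zeta'$ on the unit circle, let
\[\lambda(\zeta,\zeta')=\begin{cases}\log|\zeta-\zeta'|,&\zeta\neq\zeta',\\ -\log\rho,&\zeta=\zeta'.\end{cases}\]
For isogeny classes $\mc,\mc'$ we define
\[E(\mc,\mc')=\sum_{\zeta\in Z(\mc),\ \zeta'\in Z(\mc')}\lambda(\zeta,\zeta'),\qquad E(\mc)=E(\mc,\mc).\]
\end{defn}

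\begin{lemma}\label{ext}
Let $A\in\mc$ and $A'\in\mc'$ be simple, of dimensions $d$ and $d'$. Then
\[\log|\Ext^1(A,A')|\leq dd'\log p+E(\mc,\mc').\]
\end{lemma}
\begin{proof}
If $\mc\neq\mc'$, Theorem \ref{milne} gives equality. Let $\mc=\mc'$. Let $K=\Q(\pi)$ be the centre of $\operatorname{End}(A)\otimes\Q$, and let $e^2$ be the dimension of this algebra over $K$. There are $e^2[K:\Q]$ pairs $(a,b)$ with $\zeta_a=\zeta'_b$. So we have to show that $D(A,A')\geq\rho^{e^2[K:\Q]}$.

The groups $\Hom(A,A')$ and $\Hom(A',A)$ are lattices in two $K$-vector spaces of dimension $e^2$. The reduced trace $\operatorname{trd}(\beta\alpha)$ is a perfect $K$-bilinear pairing between these spaces. On the two lattices it takes values in the ring of integers $\mo_K$, and $\operatorname{Tr}=\operatorname{Tr}_{K/\Q}\circ\operatorname{trd}$.

Let $U$ and $W$ be the $\mo_K$-spans of the lattices. Passing to them can only decrease the determinant. The dual of $U$ for the pairing $\operatorname{Tr}$ contains $\mathfrak d^{-1}W$, where $\mathfrak d$ is the different of $K$. Hence
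\[D(A,A')\geq[\mathfrak d^{-1}W:W]=|\operatorname{disc}K|^{e^2}.\]

It remains to check that $|\operatorname{disc}K|^{1/n}\geq\rho$, where $n=[K:\Q]$ is even. For $n\geq4$, Minkowski's bound gives $|\operatorname{disc}K|^{1/n}\geq\frac\pi4(n^n/n!)^{2/n}>2$. Every quadratic field other than $\Q(\sqrt{-3})$ has $|\operatorname{disc}K|\geq4$. Finally $\Q(\sqrt{-3})$ does not occur for $p=2,5$, because these primes are inert in it and so are not norms.
\end{proof}

\begin{prop}\label{size}
For every isogeny class $\mc$ of dimension $g$,
\[\log|\mc|\leq\frac{g^2}2\log p+\frac12E(\mc)+O(g^{3/2}).\]
\end{prop}
\begin{proof}
List the simple factors of $\mc$, with repetitions, as $\mc_1,\dots,\mc_k$, of dimensions $d_1,\dots,d_k$. By Poincar\'e reducibility, every $X\in\mc$ has a filtration by abelian subvarieties
\[0=X_0\subset X_1\subset\cdots\subset X_k=X,\qquad A_j:=X_j/X_{j-1}\in\mc_j.\]
The variety $X_j$ is determined by $X_{j-1}$, $A_j$ and an element of $\Ext^1(A_j,X_{j-1})$. By the long exact sequence, this group has order at most $\prod_{i<j}|\Ext^1(A_j,A_i)|$. Lemma \ref{ext} gives
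\[\log|\mc|\leq\sum_j\log|\mc_j|+\sum_{i<j}\big(d_id_j\log p+E(\mc_i,\mc_j)\big).\]
The pairs of equal eigenvalues contribute $O(d_j)$ to $E(\mc_j)$. Thus Proposition \ref{simple} says that
\[\log|\mc_j|\leq\tfrac12d_j^2\log p+\tfrac12E(\mc_j)+O(d_j^{3/2}).\]
Add these up, using $E(\mc)=\sum_{i,j}E(\mc_i,\mc_j)$ and $\sum d_j^{3/2}\leq g^{3/2}$.
\end{proof}

\noindent\textbf{$\dagger$ Estimates for the energy.}

For an isogeny class $\mc$ put $s_k(\mc)=\sum_a\zeta_a^k$. If $\zeta_a=e^{i\theta_a}$, then $\sum_{a,b}\cos k(\theta_a-\theta_b)=|s_k(\mc)|^2$.

\begin{lemma}\label{poisson}
Let $\mc$ have dimension $g$, and suppose that each simple factor has multiplicity at most $m$. For $0<t\leq1$,
\[E(\mc)\leq2g^2t+4gm\log\frac1t-\sum_{k\geq1}\frac{e^{-kt}}k|s_k(\mc)|^2.\]
\end{lemma}
\begin{proof}
Consider
\[P_t(\theta)=\frac12\log(2\cosh t-2\cos\theta)=\frac t2-\sum_{k\geq1}\frac{e^{-kt}}k\cos k\theta.\]
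If $\zeta_a\neq\zeta_b$, then $\lambda(\zeta_a,\zeta_b)\leq P_t(\theta_a-\theta_b)$. If $\zeta_a=\zeta_b$, then $\lambda(\zeta_a,\zeta_b)\leq0\leq P_t(0)+\log(1/t)$. Each eigenvalue occurs at most $2m$ times, so there are at most $4gm$ pairs of the second kind. Now sum over all $4g^2$ pairs.
\end{proof}

For arbitrary multiplicities we use a different majorant.

\begin{lemma}\label{kernel}
There is a function $Q(\theta)=c_0-\sum_{k=1}^3c_k\cos k\theta$ with
\[c_0=\frac{11}{48}+\frac14\log\frac{\sqrt3}\rho,\qquad0\leq c_k\leq\frac2{3k}\quad(k=1,2,3),\]
such that $\lambda(e^{i\theta},e^{i\theta'})\leq Q(\theta-\theta')$ for all $\theta,\theta'$.
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\begin{prop}\label{energy}
Let $\mc$ have dimension $g$, and let $d_j$ be the dimensions of its simple factors, listed with repetitions. Then
\[E(\mc)\leq4c_0\Big(g^2-\sum_jd_j^2\Big)+O(g\log2g).\]
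\end{prop}
\begin{proof}
Define $Q(\mc,\mc')$ like $E(\mc,\mc')$, with $Q$ in place of $\lambda$. Lemma \ref{kernel} gives $E(\mc_i,\mc_j)\leq Q(\mc_i,\mc_j)$, which we use for $i\neq j$.

For $i=j$ we apply Lemma \ref{poisson} to $\mc_j$, with $m=1$ and $t=1/(8d_j)$. For $k\leq3$ we have $e^{-kt}\geq e^{-3/8}>2/3$, so $e^{-kt}/k\geq c_k$. Therefore
\begin{align*}
E(\mc_j)&\leq-\sum_{k=1}^3c_k|s_k(\mc_j)|^2+O(d_j\log2d_j)\\
&=Q(\mc_j,\mc_j)-4c_0d_j^2+O(d_j\log2d_j).
\end{align*}
Sum over all $i,j$, and note that $Q(\mc,\mc)=4c_0g^2-\sum_{k=1}^3c_k|s_k(\mc)|^2\leq4c_0g^2$.
\end{proof}

\section{The main theorem.}

We begin with the lower bound. It uses ideals lying between two nearby powers of a maximal ideal, in a normal form of the kind studied in \cite{iar}. There are many such ideals, and few of them can be isomorphic.

\begin{prop}\label{lower}
A squarefree supersingular isogeny class $\mc$ of dimension $g$ has at least $p^{\frac12g^2-O(g^{3/2})}$ members.
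\end{prop}
\begin{proof}
We may assume that $g$ is large. Real eigenvalues occur with even multiplicity, so $\mc$ has none. Write its characteristic polynomial as $x^gh(x+p/x)$, with $h=\sum_{k=0}^ga_kT^{g-k}$ monic and integral. Put $R=\mo/(h(T))$. By Theorem \ref{cs}, the ideals of finite index in $R$ give members of $\mc$, and non-isomorphic ideals give non-isomorphic members.

Let $\fm=(F,V)\subset\mo$. Its associated graded ring is $\Fp[F,V]$. Since $\mc$ is supersingular, the $p$-adic valuation of $a_k$ is at least $k/2$. As $p\in\fm^2$ and $T\in\fm$, we get $h(T)\in\fm^g$. So distinct ideals of $\mo$ containing $\fm^g$ have distinct images in $R$.

Put $L=\lfloor\sqrt g\rfloor$, $r=\lfloor g/L\rfloor-1$ and $n=rL$, so that $n+L\leq g$. Let $\mathfrak b\subset\Fp[F,V]$ be generated by the monomials
\[u_i=F^{iL}V^{n-iL},\qquad0\leq i\leq r.\]
For $0\leq j<L$, no monomial of degree $n+j$ is divisible by two different $u_i$. Hence exactly $r(L-1-j)$ monomials of that degree lie outside $\mathfrak b$. Let $\mathcal S$ be the set of monomials outside $\mathfrak b$ of degrees $n+1,\dots,n+L-1$. It has $r(L-1)(L-2)/2$ elements. For any choice of integers $b_{iu}\in\{0,\dots,p-1\}$, define
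\[f_i=u_i+\sum_{u\in\mathcal S}b_{iu}u,\qquad I=(f_0,\dots,f_r)+\fm^{n+L}\subset\mo.\]

We claim that different choices give different ideals. The $u_i$ have no syzygy of degree less than $n+L$. So every element of $I$ outside $\fm^{n+L}$ has its initial form in $\mathfrak b$. If two different choices gave the same $I$, some difference $f_i-f_i'\in I$ would have as initial form a nonzero combination of monomials of $\mathcal S$. This is impossible, and the claim follows. We have constructed $p^{(r+1)|\mathcal S|}$ ideals.

We use bars for images in $R$. Fix one of these ideals $I$, and let $\Lambda=\Hom_R(\bar I,\bar\fm^n)$. This is a lattice in $R\otimes\Q$, so it is free of rank $2g$ over $\Z$. If another of our ideals satisfies $\bar I'\cong\bar I$, then $\bar I'=\alpha(\bar I)$ for some $\alpha\in\Lambda$. Since $\bar I'\supset\bar\fm^{n+L}$, the ideal $\bar I'$ is determined by the map $\bar I\to\bar\fm^n/\bar\fm^{n+L}$ induced by $\alpha$. The target is killed by $p^L$, so this map depends only on $\alpha$ modulo $p^L\Lambda$. Thus at most $p^{2gL}$ of the ideals are isomorphic to $\bar I$, and
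\[\log_p|\mc|\geq\tfrac12r(r+1)(L-1)(L-2)-2gL=\tfrac12g^2-O(g^{3/2}).\qedhere\]
\end{proof}

The following count is standard (see \cite{lt}).

\begin{lemma}\label{count}
Given a partition $g=\sum d_j$, at most $p^{\frac14\sum d_j^2+O(g\log2g)}$ isogeny classes have simple factors of dimensions $d_j$.
\end{lemma}
\begin{proof}
A class of dimension $d$ is determined by its characteristic polynomial. By the functional equation and Newton's identities, this is determined by the traces of $\pi,\dots,\pi^d$. The trace of $\pi^i$ is an integer of absolute value at most $2dp^{i/2}$. So there are at most $\prod_{i=1}^d(4dp^{i/2}+1)=p^{d^2/4+O(d\log2d)}$ choices for a factor of dimension $d$.
\end{proof}

\begin{thm}\label{main}
For every prime $p\geq5$,
\[B(p,g)\leq p^{\frac34g^2+O(g^{3/2})}.\]
For large $g$ we also have $B(3,g)\leq3^{0.92g^2}$ and $B(2,g)\leq2^{1.06g^2}$.
\end{thm}
\begin{proof}
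Fix a partition $g=\sum d_j$, and put $\sigma=\sum d_j^2\leq g^2$. By Propositions \ref{size} and \ref{energy} and Lemma \ref{count}, the logarithm of the number of abelian varieties with simple factors of these dimensions is at most
\[\frac{g^2}2\log p+2c_0(g^2-\sigma)+\frac\sigma4\log p+O(g^{3/2}).\]
There are at most $2^g$ partitions. Hence
\[\log B(p,g)\leq g^2\Big(\frac12\log p+\max\Big\{2c_0,\ \frac14\log p\Big\}\Big)+O(g^{3/2}).\]
For $p\geq7$ we have $2c_0=\frac{11}{24}<0.46<\frac14\log7$. For $p=5$ we have $2c_0<0.387<\frac14\log5$. This proves the first statement. For $p=3$ the exponent is $\frac12+\frac{11}{24\log3}<0.92$. For $p=2$ it is less than $\frac12+\frac{0.387}{\log2}<1.06$.
\end{proof}

\begin{thm}\label{class}
Let $1\leq m\leq g$. Among the isogeny classes of dimension $g$ in which every simple factor has multiplicity at most $m$, the largest has
\[p^{\frac12g^2+O(g^{3/2}+gm\log(2g/m))}\]
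members. For large $g$, every isogeny class of dimension $g$ has at most $(1.6\sqrt p)^{g^2}$ members.
\end{thm}
\begin{proof}
Lemma \ref{poisson} with $t=m/g$ gives $E(\mc)\leq2gm+4gm\log(g/m)$. The upper bound follows from Proposition \ref{size}. The polynomial $x^{2g}+p^g$ has distinct non-real roots, each of them $\sqrt p$ times a root of unity. It therefore defines a squarefree supersingular class, and Proposition \ref{lower} gives the lower bound.

The last statement follows from Propositions \ref{size} and \ref{energy}, since $e^{2c_0}\leq e^{11/24}<1.6$.
\end{proof}

\begin{coro}\label{ss}
Every squarefree supersingular isogeny class of dimension $g$ has $p^{\frac12g^2+O(g^{3/2})}$ members.
\end{coro}
\begin{proof}
Combine Proposition \ref{lower} with the case $m=1$ of Theorem \ref{class}.
\end{proof}

\begin{coro}\label{small}
Let $b(g)$ satisfy $b(g)/g\to0$ and $b(g)/\sqrt g\to\infty$. There are $p^{(\frac12+o(1))g^2}$ abelian varieties of dimension $g$ over $\Fp$ whose isotypic components all have dimension at most $b(g)$.
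\end{coro}
\begin{proof}
For such a variety $\sum d_j^2\leq g\,b(g)$, and all multiplicities are at most $b(g)$. By Lemma \ref{count} these varieties lie in $p^{o(g^2)}$ isogeny classes. By Theorem \ref{class} each class has at most $p^{(1/2+o(1))g^2}$ members.

For the lower bound, let $\Phi_k$ be the $k$-th cyclotomic polynomial and $\varphi$ Euler's function. The polynomials $p^{\varphi(k)}\Phi_k(x^2/p)$ for $k\geq2$ are pairwise coprime. They define squarefree supersingular classes of dimension $\varphi(k)$. Take $k=3,5,7,\dots$ for as long as the total dimension is at most $g$. The sum of $\varphi(k)$ over odd $k\leq M$ has order $M^2$. So the values of $k$ used, and the dimension still missing, are $O(\sqrt g)$. Write the missing dimension in base $2$ and supply it from $k=2,4,8,\dots$. The product is a squarefree supersingular class of dimension $g$, with isotypic components of dimension $O(\sqrt g)$. Now apply Proposition \ref{lower}.
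\end{proof}

\begin{rem}\label{gap}
This remark is heuristic and is not used above. The exponent $3/4$ comes from multiplying the number $p^{g^2/4}$ of isogeny classes by the bound $\Delta^{1/2}$ for a simple class. By the class number formula, the Picard group of $\Z[\pi,p/\pi]$ has order roughly $\Delta^{1/2}$ divided by the regulator. We expect the regulator to be about $p^{g^2/4}$ for most classes, and hence that the true exponent of $B(p,g)$ is $1/2$. Lowering $3/4$ seems to require showing that most of these regulators exceed a fixed power of the discriminant, which we cannot do.
\end{rem}

\section*{Appendix}
\appendix
\section{The proof of Lemma \ref{kernel}.}

We use Hermite interpolation, as in the linear programming bounds for energy in \cite{ck}. Trigonometric majorants of $\log|1-e^{i\theta}|$ are also studied in \cite{cv}.

\begin{proof}
Put $x=\cos\theta$, so that $\log|1-e^{i\theta}|=f(x):=\frac12\log(2-2x)$. Let $\ell=\log\sqrt3=0.5493\ldots$. Then
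\[f(\tfrac12)=0,\qquad f'(\tfrac12)=-1,\qquad f(-\tfrac12)=\ell,\qquad f'(-\tfrac12)=-\tfrac13.\]
The cubic with the same values and derivatives at $\pm\frac12$ is
\[H(x)=\Big(\frac\ell2+\frac1{12}\Big)+\Big(\frac13-\frac{3\ell}2\Big)x-\frac13x^2+\Big(2\ell-\frac43\Big)x^3.\]
For $-1\leq x<1$, the remainder formula gives some $\xi<1$ with
\[f(x)-H(x)=\frac{f^{(4)}(\xi)}{24}\Big(x^2-\frac14\Big)^2\leq0.\]
Moreover $H(1)=\ell-\frac54$.

Let $\tau=\frac12(\frac54-\ell-\log\rho)$. For both values of $\rho$ we have $0<\tau<0.08$. Define
\[Q(\theta)=H(x)+\tau x^2(1+x).\]
Then $Q(\theta)\geq f(x)$ for $x<1$, and $Q(0)=-\log\rho$. So $Q$ majorizes $\lambda$. Substituting $x^2=\frac12(1+\cos2\theta)$ and $x^3=\frac14(3\cos\theta+\cos3\theta)$, we find
\[c_0=\frac\ell2-\frac1{12}+\frac\tau2=\frac{11}{48}+\frac{\ell-\log\rho}4,\]
\[c_1=\frac23-\frac{3\tau}4,\qquad c_2=\frac16-\frac\tau2,\qquad c_3=\frac13-\frac\ell2-\frac\tau4.\]
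These satisfy $0\leq c_k\leq2/(3k)$ for $k=1,2,3$.
\end{proof}

\end{document}
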